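\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Depinning of bistable fronts in ergodic media beyond weak heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a heterogeneous medium, a bistable front stays pinned until the driving parameter $\mu$ exceeds a threshold $\mu_c$. Scheel and Tikhomirov derived the behavior of the speed $c(\mu)$ near $\mu_c$ from an invariant manifold hypothesis. They verified the hypothesis for weak heterogeneities and asked how far this picture extends. We determine the behavior of the speed for a class of one-dimensional ergodic media in which no parameter is small. The inverse speed is comparable to the average of $1/(\mu-M)$, where $M$ is the largest force under which a front can rest at the origin, and we find its exact equivalent when it diverges. In generic quasi-periodic media, the speed vanishes like a square root for one frequency, like an inverse logarithm for two, and jumps for three or more. In every analytic quasi-periodic medium of the class, the depinning exponent exists and is rational. For the Nagumo equation with Poisson defects of intensity $\lambda<1/\sqrt2$ the exponent is $1-\sqrt2\lambda$, while the speed jumps if $\lambda>1/\sqrt2$. The proofs rest on a uniform bound for the width of the fronts and on a Harnack inequality at equal times for their time derivatives.
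\end{abstract}

\section{Introduction and main results}\label{sec1}

The subject of this paper is the family of reaction-diffusion equations
\begin{equation}\label{eq}
u_t=(a_\om(x)u_x)_x+f_\om(x,u,\mu),\qquad x\in\R,
\end{equation}
where the driving parameter $\mu$ ranges over an interval $I=[\mu_-,\mu_+]$. The medium $\om$ belongs to a compact metric space $\Omega$, which carries a continuous flow $(\tau_x)_{x\in\R}$ and an ergodic invariant probability measure $\PP$ with full support. The expectation is denoted by $\E$, and
$$a_\om(x)=a(\tau_x\om),\qquad f_\om(x,u,\mu)=f(\tau_x\om,u,\mu).$$
Here $a:\Omega\to(0,+\infty)$ is continuous, and $f:\Omega\times\R\times I\to\R$ is continuous together with its derivatives in $(u,\mu)$ up to order two. The functions $a_\om$ are of class $C^1$, and $a_\om'$, $f_\om$, $\partial_uf_\om$ are Lipschitz continuous in $x$, uniformly in $\om$, $\mu$ and bounded $u$. This framework contains periodic, almost periodic and random media. We suppose that there are levels $0<\theta_0<\theta<\theta_1<1$ such that, for all $(\om,\mu)\in\Omega\times I$:
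\begin{itemize}
\item[(A1)] $f(\om,0,\mu)\ge0\ge f(\om,1,\mu)$, and $\partial_uf(\om,\cdot,\mu)<0$ on $[0,\theta_0]\cup[\theta_1,1]$;
\item[(A2)] $f(\om,\theta_0,\mu)<0$, $f(\om,\cdot,\mu)>0$ on $[\theta,\theta_1]$, and
$$G(u):=-\int_{\theta_0}^u\max_{(\om',\mu')\in\Omega\times I}a(\om')f(\om',v,\mu')\,dv>0\quad\hbox{for all }u\in(\theta_0,\theta];$$
\item[(A3)] $\partial_\mu f(\om,\cdot,\mu)\ge0$ on $[0,1]$, and $\partial_\mu f(\om,\cdot,\mu)>0$ on $[\theta_0,\theta_1]$.
\end{itemize}
Equation \eqref{eq} then has exactly one steady state $p_0=p_0^{\om,\mu}$ with values in $[0,\theta_0]$, and exactly one steady state $p_1=p_1^{\om,\mu}$ with values in $[\theta_1,1]$. Let $u_{\om,\mu}$ be the solution whose initial condition is $p_1$ on $(-\infty,0]$ and $p_0$ on $(0,+\infty)$. We say that $\mu$ is {\it pinned} if, for some $\om$, the function $u_{\om,\mu}(t,\cdot)$ fails to converge locally uniformly to $p_1$ as $t\to+\infty$. Every value smaller than a pinned one is pinned. The last assumption says that the transition takes place inside $I$:
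\begin{itemize}
\item[(A4)] the supremum $\mu_c$ of the pinned values belongs to $(\mu_-,\mu_+)$.
\end{itemize}

Since $I$ can be shrunk, these conditions only matter near $\mu_c$. The appendix verifies them for three standard models:
\begin{itemize}
\item[(E1)] $f=r(\om)\,u(1-u)(u-\frac12+\mu)$, with arbitrary positive $a$ and $r$;
\item[(E2)] $a=1$ and $f=u(1-u)(u-b(\om)+\mu)$, with $\max b-\min b<3/16$;
\item[(E3)] $a=1$ and $f=u-u^3+b(\om)+\mu$, with $\max b-\min b\le1/6$, after an affine change of $u$.
\end{itemize}
In (E1), neither the amplitude nor the length scale of the heterogeneity is restricted. The integral condition in (A2) prevents the interface from splitting. It is of the kind used by Zlato\v{s} \cite{z}, who also showed that a periodic bistable equation may have no transition front at all. Some condition of this sort is therefore needed.

We call {\it front} an entire solution $U$ of \eqref{eq} such that $p_0\le U\le p_1$, $\partial_tU\ge0$ and, for each $t\in\R$, there is a position $X(t)\in\R$ with
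\begin{equation}\label{front}
U(t,\cdot)\ge\theta\hbox{ on }(-\infty,X(t)],\quad U(t,\cdot)\le\theta\hbox{ on }[X(t),+\infty),\quad U(t,x)\le\theta_0\hbox{ for large }x.
\end{equation}
The front is {\it normalized} if $X(0)=0$, and {\it stationary} if it does not depend on $t$. Fronts will turn out to be transition fronts between $p_1$ and $p_0$ in the sense of \cite{bh}. The following preliminary result defines the speed.

\begin{theo}\label{th1}
Assume {\rm(A1)-(A4)}.
\begin{itemize}
\item[\rm(i)] If $\mu<\mu_c$ then, almost surely, the set $\{x:u_{\om,\mu}(t,x)\ge\theta\}$ is bounded from above uniformly in $t>0$.
\item[\rm(ii)] If $\mu>\mu_c$, every medium $\om$ has a unique normalized front $U_{\om,\mu}$. Its position solves
$$X'(t)=s(\tau_{X(t)}\om,\mu),$$
where $s$ is positive and continuous on $\Omega\times(\mu_c,\mu_+]$. The set $\{x:u_{\om,\mu}(t,x)=\theta\}$ stays within a bounded distance of $X(t)$ and, almost surely,
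$$\lim_{t\to+\infty}\frac{X(t)}t=c(\mu):=\E\Big[\frac1{s(\cdot,\mu)}\Big]^{-1}.$$
The function $c$ is nondecreasing.
\end{itemize}
\end{theo}

The question is how $c(\mu)$ behaves as $\mu\downarrow\mu_c$. It has long been known that heterogeneities can block a bistable front \cite{p,x}. In non-periodic media, fronts and their speeds were obtained in \cite{nr,z} under conditions which keep the speed away from zero. In periodic media and lattices, a saddle-node bifurcation suggests that the speed is of order $(\mu-\mu_c)^{1/2}$, see \cite{cb}. Dirr and Yip \cite{dy} proved this for bistable equations with weak periodic forcing. For large periods, and away from pinning, Ding, Hamel and Liang \cite{dhl} showed that the speed tends to the harmonic mean of the speeds of the frozen equations. Recently, Ding, Liang and Xu \cite{dlx} reduced the motion of periodic fronts to a flow on a circle when the period is large or small, and obtained laws for slow propagation in the first of these limits.

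General ergodic media were considered by Scheel and Tikhomirov \cite{st}. They assume that the fronts form a smooth invariant manifold, on which the motion is given by a $C^2$ vector field with a nondegenerate minimum. If the measure has local dimension $d$ at that minimum, they deduce that the speed is of order $(\mu-\mu_c)^{1-d/2}$, $|\log(\mu-\mu_c)|^{-1}$ or $1$, according to whether $d<2$, $d=2$ or $d>2$. They construct the manifold when the heterogeneity is weak and the Lyapunov exponents of the flow are small. The range of validity of this picture is named in \cite{st} as the main open question. Computations on lattices \cite{aaks} support the picture, and also indicate that its smoothness assumption breaks down in chaotic and random media. To our knowledge, no depinning law had been proved for \eqref{eq} in non-periodic media without a small parameter.

\subsection*{A harmonic mean law for the speed}

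Our main result expresses the speed in terms of the stationary equation alone. Define the {\it local pinning force}
\begin{equation}\label{defM}
M(\om)=\sup\Big(\{\mu_-\}\cup\big\{\mu\in I:\hbox{\eqref{eq} has a normalized stationary front}\big\}\Big)
\end{equation}
and the {\it critical set} $K=\{\om\in\Omega:M(\om)=\mu_c\}$. The function $M$ is a version of the ``pinning relation'' computed numerically in \cite{aaks}. We write $A\asymp B$ when $A/B$ lies between two positive constants, and $A\sim B$ when $A/B\to1$.

\begin{theo}\label{th2}
Assume {\rm(A1)-(A4)}. Then $M\le\mu_c$, and $K$ is compact and nonempty. For $\om\in K$, the normalized stationary front $w$ at $\mu=\mu_c$ is unique, and the operator
$$\LL=\partial_x(a_\om\partial_x\,\cdot\,)+\partial_uf_\om(x,w,\mu_c)$$
has a positive function $\varphi\in H^2(\R)$ in its kernel. The formula
\begin{equation}\label{rho}
\rho(\om)=\frac{|w'(0)|}{\varphi(0)}\;\frac{\int_\R\varphi^2\,dx}{\int_\R\partial_\mu f_\om(x,w,\mu_c)\,\varphi\,dx}
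\end{equation}
defines a positive continuous function on $K$, which we extend to a positive continuous function on $\Omega$. Moreover:
\begin{itemize}
\item[\rm(i)] $s(\om,\mu)\asymp\mu-M(\om)$ on $\Omega\times(\mu_c,\mu_+]$, and therefore $c(\mu)^{-1}\asymp\E[(\mu-M)^{-1}]$;
\item[\rm(ii)] for each $\om\in K$, $(\mu-M(\om'))/s(\om',\mu)\to\rho(\om)$ as $\om'\to\om$ and $\mu\downarrow\mu_c$;
\item[\rm(iii)] the limit $c(\mu_c^+)$ is positive if and only if $\E[(\mu_c-M)^{-1}]<+\infty$, and otherwise
$$\frac1{c(\mu)}\sim\E\Big[\frac{\rho}{\mu-M}\Big]\quad\hbox{as }\mu\downarrow\mu_c.$$
\end{itemize}
\end{theo}

The theorem requires no smooth structure on $\Omega$ and no nondegeneracy. Since
$$\E\big[(\mu-M)^{-1}\big]=\int_0^\infty\frac{\PP(M>\mu_c-t)}{(\mu-\mu_c+t)^2}\,dt,$$
only the upper tail of $M$ matters. In particular, if $\PP(M>\mu_c-t)\asymp t^\nu$ as $t\downarrow0$, then
\begin{equation}\label{three}
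c(\mu)\asymp\begin{cases}(\mu-\mu_c)^{1-\nu}&\hbox{if }0\le\nu<1,\\ |\log(\mu-\mu_c)|^{-1}&\hbox{if }\nu=1,\\ 1&\hbox{if }\nu>1.\end{cases}
\end{equation}
For $\nu=d/2$, these are the three regimes of \cite{st}.

Averaging $1/s$ by means of the ergodic theorem is the approach of \cite{st}. The new point is the estimate of $s$ itself. We do not prove that $s$ is smooth, and we use no invariant manifold theory. We show instead that every stationary front at $\mu_c$ is marginally stable, and that near the threshold $\sup_x\partial_tU(t,x)$ is controlled by $\partial_tU(t,X(t))$. It follows that the time derivative of a slow front is almost a multiple of $\varphi$. The speed is then given by a solvability condition.

\subsection*{Quasi-periodic media}

Let $\Omega=\T^d=\R^d/\mathbb Z^d$ with Lebesgue measure, and let $\tau_x\om=\om+x\alpha$, where $\alpha\in\R^d$ has rationally independent entries. No Diophantine condition is imposed, and $d=1$ is the periodic case. For fixed $\alpha$, $I$, $\theta_0$, $\theta$, $\theta_1$, let $\mathcal C$ be the set of $C^\infty$ pairs $(a,f)$ satisfying (A1)-(A4), with the $C^\infty_{loc}$ topology. For such pairs, $M$ is smooth near $K$ (Lemma \ref{smooth}). We call $(a,f)$ {\it nondegenerate} if $K$ is a single point $\om_*$ and $\Delta:=|\det D^2M(\om_*)|\ne0$.

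\begin{theo}\label{th3}
Let $(a,f)\in\mathcal C$ and $\eps=\mu-\mu_c\downarrow0$.
\begin{itemize}
\item[\rm(i)] One always has $c(\mu)=O(\sqrt\eps)$ if $d=1$, and $c(\mu)=O(1/|\log\eps|)$ if $d=2$.
\item[\rm(ii)] The nondegenerate pairs form an open dense subset of $\mathcal C$. For each of them,
$$c(\mu)\sim\frac{\sqrt{\Delta\,\eps}}{\sqrt2\,\pi\rho(\om_*)}\ \hbox{ if }d=1,\qquad c(\mu)\sim\frac{\sqrt\Delta}{2\pi\rho(\om_*)|\log\eps|}\ \hbox{ if }d=2,\qquad c(\mu_c^+)>0\ \hbox{ if }d\ge3.$$
\item[\rm(iii)] If $a$ and $f$ are real analytic, degenerate or not, there are $k>0$, a rational number $\sigma\in[0,1]$ and an integer $j\in\{0,\dots,d\}$ such that $c(\mu)\sim k\,\eps^\sigma|\log\eps|^{-j}$.
\end{itemize}
\end{theo}

Part (ii) establishes the prediction of \cite{st} for generic media in $\mathcal C$. In particular, with three frequencies the speed generically jumps from zero to a positive value at the threshold.

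\subsection*{Poisson defects}

Theorem \ref{th2} also applies when $\Omega$ is not a manifold. Let $\Pi$ be a Poisson point process of intensity $\lambda$ on $\R$, and consider
\begin{equation}\label{poisson}
u_t=u_{xx}+u(1-u)\Big(u-\frac12+b_0\,\om(x)+\mu\Big),\qquad \om(x)=\big(1-{\rm dist}(x,\Pi)\big)^+.
\end{equation}

\begin{theo}\label{th4}
Let $0<b_0<3/16$. Then $\mu_c=0$ for \eqref{poisson} and, as $\mu\downarrow0$,
$$c(\mu)\asymp\mu^{1-\sqrt2\lambda}\ \hbox{ if }\lambda<\frac1{\sqrt2},\qquad c(\mu)\asymp\frac1{|\log\mu|}\ \hbox{ if }\lambda=\frac1{\sqrt2},\qquad c(0^+)>0\ \hbox{ if }\lambda>\frac1{\sqrt2}.$$
\end{theo}

The exponent varies continuously with $\lambda$ and does not depend on $b_0$. The front is slow in the long gaps of $\Pi$, where the defects act on it only through its exponential tails.

\subsection*{Outline of the paper}

Section \ref{sec2} contains the width estimate and the proof of Theorem \ref{th1}. The stationary fronts at the threshold are studied in Section \ref{sec3}. Theorems \ref{th2}, \ref{th3} and \ref{th4} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, and the appendix treats the models (E1)-(E3).

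\section{Fronts of uniformly bounded width: proof of Theorem \ref{th1}}\label{sec2}

\subsection{Preliminaries}

We write $\F_{\om,\mu}[w]=(a_\om w')'+f_\om(x,w,\mu)$. Let $\Lambda$ be a bound for $|\partial_uf|+|\partial_\mu f|$ on $\Omega\times[-1,2]\times I$. Fix $\gamma,\delta>0$ such that $\theta_0+\delta<\theta<\theta_1-\delta$ and
$$\partial_uf\le-\gamma\quad\hbox{for $u$ in }Z_0:=[-\delta,\theta_0+\delta]\hbox{ or in }Z_1:=[\theta_1-\delta,1+\delta].$$
We often use the maximum principle in the following form. If $z$ is bounded and $z_t\le(a_\om z_x)_x-\gamma z$ wherever $z>0$, then
\begin{equation}\label{mp}
\sup z^+(t,\cdot)\le e^{-\gamma(t-t')}\sup z^+(t',\cdot)\quad\hbox{for }t'<t.
\end{equation}
In particular, $z\le0$ if these hypotheses hold on a time interval unbounded from below.

The constants $0,\theta_0$ and $\theta_1,1$ are pairs of sub- and super-solutions, so $p_0$ and $p_1$ exist. They are unique by \eqref{mp}, and hence continuous in $(\om,\mu)$ for the $C^2_{loc}$ topology. Since $f<0$ near $\theta_0$ and $f>0$ near $\theta_1$, we have $\sup p_0<\theta_0$ and $\inf p_1>\theta_1$, uniformly in $(\om,\mu)$. By \eqref{mp} again,
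\begin{equation}\label{lip}
0\le p_i^{\om,\mu'}-p_i^{\om,\mu}\le\Lambda(\mu'-\mu)/\gamma\quad\hbox{for }\mu\le\mu'.
\end{equation}
We also have a Liouville property:
\begin{equation}\label{liouville}
\hbox{an entire solution with values in $[0,\theta_0]$ is $p_0$, and one with values in $[\theta,1]$ is $p_1$.}
\end{equation}
Indeed, in the second case the solution is at least $\theta_1$, because $f$ has a positive lower bound on $[\theta,\theta_1]$. Then \eqref{mp} applies in both cases. By comparison, $u_{\om,\mu}$ is nondecreasing in $\mu$. Together with \eqref{liouville}, this shows that values smaller than a pinned one are pinned.

We will need to move a profile from one medium to a nearby one, although the two media need not be uniformly close on $\R$. Call $w\in C^2(\R)$ a {\it connection} for $(\om,\mu)$ if $p_0<w<p_1$, and if $w-p_1$ at $-\infty$ and $w-p_0$ at $+\infty$ tend to $0$ with their first two derivatives. Fix a smooth function $\zeta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$, and set
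$$w^{\om',\mu'}=w+\zeta\,\big(p_0^{\om',\mu'}-p_0^{\om,\mu}\big)+(1-\zeta)\big(p_1^{\om',\mu'}-p_1^{\om,\mu}\big).$$
Outside $[0,1]$, the difference between $w^{\om',\mu'}$ and the corresponding stable state does not depend on $(\om',\mu')$. Thus $w^{\om',\mu'}$ is a connection for $(\om',\mu')$ near $(\om,\mu)$, and $\F_{\om',\mu'}[w^{\om',\mu'}]$ tends to $0$ at infinity, uniformly in $(\om',\mu')$. Consequently, as $(\om',\mu')\to(\om,\mu)$,
\begin{equation}\label{transplant}
w^{\om',\mu'}\to w\hbox{ in }C^2_{loc}(\R)\quad\hbox{and}\quad\big\|\F_{\om',\mu'}[w^{\om',\mu'}]-\F_{\om,\mu}[w]\big\|_\infty\to0.
\end{equation}

\subsection{The width of the fronts}

Assumption (A4) is not used in this subsection.

\begin{lem}\label{slope}
There are $\kappa,\ell_0>0$, independent of $(\om,\mu)$, with the following property. Let $\psi\in C^2([y,+\infty))$ satisfy $\F_{\om,\mu}[\psi]\ge0$, $\psi\le\theta=\psi(y)$, and $\psi(x)\le\theta_0$ for large $x$. Then $\psi'(y)\le-\kappa$, $\psi<\theta$ on $(y,+\infty)$, $\psi'<0$ wherever $\psi>\theta_0$, and $\psi\le\theta_0$ on $[y+\ell_0,+\infty)$.
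\end{lem}

\begin{proof}
Let $x_0>y$ be the smallest point such that $\psi\le\theta_0$ on $[x_0,+\infty)$. Then $\psi(x_0)=\theta_0$ and $\psi'(x_0)\le0$. If $\psi'(x_0)=0$, then $\psi''(x_0)>0$ by (A2), which is impossible. Let $(x_1,x_0]\subset(y,x_0]$ be the largest interval on which $\psi'<0$. On this interval,
$$\Big(\frac12(a_\om\psi')^2-G(\psi)\Big)'=\psi'\big(a_\om(a_\om\psi')'-G'(\psi)\big)\le0,$$
since $a_\om(a_\om\psi')'\ge-a_\om f_\om\ge G'(\psi)$. Hence $(a_\om\psi')^2\ge2G(\psi)+(a_\om\psi')^2(x_0)$ there. It follows that $\psi'(x_1)<0$, so that $x_1=y$, and that
$$|\psi'(y)|\ge\frac{\sqrt{2G(\theta)}}{\max a},\qquad x_0-y\le\max a\int_{\theta_0}^\theta\frac{du}{\sqrt{2G(u)}}.$$
The integral is finite because $G'(\theta_0)>0$.
\end{proof}

\begin{pro}\label{width}
The following holds uniformly over all fronts $U$, all $(\om,\mu)\in\Omega\times I$ and all $t\in\R$.
\begin{itemize}
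\item[\rm(i)] One has $\partial_xU(t,X(t))\le-\kappa$. The position $X$ is unique and of class $C^1$, and $X'$ is nonnegative and bounded.
\item[\rm(ii)] One has $U(t,x)-p_0(x)\to0$ as $x-X(t)\to+\infty$, and $U(t,x)-p_1(x)\to0$ as $x-X(t)\to-\infty$.
\end{itemize}
Moreover, if $U_n$ are normalized fronts for $(\om_n,\mu_n)\to(\om,\mu)$, then a subsequence converges in $C^{1,2}_{loc}(\R^2)$ to a normalized front for $(\om,\mu)$, and the positions converge locally uniformly.
\end{pro}

\begin{proof}
Since $\partial_tU\ge0$, Lemma \ref{slope} applies to $U(t,\cdot)$ with $y=X(t)$. By \eqref{front}, $X(t)$ is the only point where $U(t,\cdot)-\theta$ changes sign. The implicit function theorem gives $X'=-\partial_tU/\partial_xU$, and (i) follows from parabolic estimates. The compactness statement follows from the same estimates, from (i), and from the bound $U\le\theta_0$ for $x\ge X(t)+\ell_0$.

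For (ii), take fronts $U_n$ for $(\om_n,\mu_n)$ and points with $x_n-X_n(t_n)\to+\infty$. The functions $U_n(t_n+\cdot,x_n+\cdot)$ solve \eqref{eq} in the media $\tau_{x_n}\om_n$. Since $X_n'$ is bounded, each of their limits is an entire solution with values in $[0,\theta_0]$. By \eqref{liouville} and the continuity of $p_0$, we get $U_n(t_n,x_n)-p_0^{\om_n,\mu_n}(x_n)\to0$. When $x_n-X_n(t_n)\to-\infty$, the limits take values in $[\theta,1]$, and the conclusion is the same with $p_1$.
\end{proof}

We fix $\ell>0$ such that every front satisfies
\begin{equation}\label{ell}
U(t,x)\le\theta_0\ \hbox{ for }x\ge X(t)+\ell,\qquad U(t,x)\ge\theta_1\ \hbox{ for }x\le X(t)-\ell.
\end{equation}
The shifted function $U(t_0+\cdot,X(t_0)+\cdot)$ is a normalized front in the medium $\tau_{X(t_0)}\om$. By the strong maximum principle, a front is either stationary or satisfies $\partial_tU>0$ everywhere. A stationary front $w$ is a connection, by the strong maximum principle and elliptic estimates. It takes the value $\theta$ only once, because $f>0$ at that level excludes a local minimum.

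\begin{lem}\label{block}
Suppose that a stationary front $w$ exists for $(\om_*,\mu_*)$, and let $\mu<\mu_*$. Then, almost surely, $\{x:u_{\om,\mu}(t,x)\ge\theta\}$ is bounded from above uniformly in $t$. In particular, $\mu$ is pinned.
\end{lem}

\begin{proof}
For $\om$ near $\om_*$ and $0<\eps\le\delta$, let $\tilde w=w^{\om,\mu_*}$ and $\psi_\om=\tilde w+\eps$. Then
$$\F_{\om,\mu}[\psi_\om]=\F_{\om,\mu_*}[\tilde w]+\big(f_\om(x,\tilde w+\eps,\mu)-f_\om(x,\tilde w,\mu_*)\big).$$
The last difference is at most $-\gamma\eps$ where $\tilde w\notin(\theta_0,\theta_1)$. By (A3), the same bound holds everywhere once $\eps$ is fixed small enough. By \eqref{transplant}, $\psi_\om$ is then a super-solution for all $\om$ in a neighborhood $O$ of $\om_*$. Moreover $\psi_\om\ge p_0^{\om,\mu}$, and there is $R$ independent of $\om\in O$ such that $\psi_\om\ge p_1^{\om,\mu}$ on $(-\infty,-R]$ and $\psi_\om<\theta$ on $[R,+\infty)$.

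Since $\PP(O)>0$, almost every $\om$ satisfies $\tau_y\om\in O$ for some $y\ge R$. The comparison principle then gives $u_{\om,\mu}(t,x)\le\psi_{\tau_y\om}(x-y)$ for all $t>0$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Part (i) follows from Lemma \ref{block} and from the existence of a stationary front at $\mu_c$. The latter is Lemma \ref{nonempty} below, whose proof does not use (i). To prove (ii), fix $\mu>\mu_c$.

\step{Step 1: existence.} For $y<0$, let $u^y$ solve \eqref{eq} for $t>0$ and $x>y$, with $u^y(t,y)=p_1(y)$ and $u^y(0,\cdot)=p_0$. By comparison, $u^y$ is nondecreasing in $t$ and
$$u_{\tau_y\om,\mu}(t,x-y)\le u^y(t,x)\le\min\big\{p_1(x),\ p_0(x)+e^{Ct-(x-y)}\big\},$$
with $C$ independent of $y$. Since $\mu$ is not pinned, $u^y(t,\cdot)\to p_1$ locally uniformly.

For $t>0$, let $X_y(t)$ be the largest point where $u^y(t,\cdot)=\theta$. Lemma \ref{slope} applies on $[X_y(t),+\infty)$. The function $X_y$ is nondecreasing and upper semicontinuous. It is also lower semicontinuous, because $\partial_xu^y(t,X_y(t))<0$. As $X_y(0^+)=y$, every $x\in(y,X_y(t)]$ equals $X_y(t')$ for some $t'\le t$, and therefore $u^y(t,x)\ge\theta$. As in Proposition \ref{width}, $X_y'$ is bounded independently of $y$ at the times when $t\ge1$ and $X_y(t)\ge y+1$.

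Choose $t_y$ with $X_y(t_y)=0$. The upper bound for $u^y$ shows that $t_y\to+\infty$ as $y\to-\infty$. Along a subsequence, $u^y(t_y+\cdot,\cdot)$ converges to a normalized front.

\step{Step 2: stability.} The passage from uniform width to a lower bound for $\partial_tU$, and then to sub- and super-solutions of Fife-McLeod type \cite{fm}, is as in \cite{dhl}. By Lemma \ref{block}, no front is stationary. Compactness therefore gives $\beta=\beta(\mu)>0$ such that all fronts satisfy
\begin{equation}\label{beta}
\partial_tU(t,x)\ge\beta\quad\hbox{for }|x-X(t)|\le\ell.
\end{equation}
In particular, $X'$ has a positive lower bound. Let $A=(\gamma+\Lambda)/(\gamma\beta)$, $0\le\eps\le\delta$ and $\sigma\in\R$. The functions
$$U\big(\sigma+t\pm A\eps(1-e^{-\gamma t}),x\big)\pm\eps e^{-\gamma t}$$
are a super- and a sub-solution for $t\ge0$. Indeed, after multiplication by $\pm1$, their residuals are at least $\eps e^{-\gamma t}(A\gamma\beta-\gamma-\Lambda)=0$ within distance $\ell$ of the position, and at least $\eps e^{-\gamma t}(\gamma-\gamma)=0$ elsewhere. For any solution $u$ with values in $[0,1]$, we deduce that
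\begin{equation}\label{stab}
\pm\big(u(t_0,\cdot)-U(\sigma,\cdot)\big)\le\eps\ \Longrightarrow\ \pm\big(u(t_0+t,\cdot)-U(\sigma+t\pm A\eps,\cdot)\big)\le\eps e^{-\gamma t}\ \hbox{ for }t\ge0.
\end{equation}

\step{Step 3: uniqueness.} Let $U$ and $\tilde U$ be normalized fronts in the same medium, with positions $X$ and $\tilde X$. For $t_0<0$, define $\sigma_0$ by $X(\sigma_0)=\tilde X(t_0)$. By Proposition \ref{width} (ii) and the lower bound for $X'$, there is $B$ independent of $t_0$ such that
\begin{equation}\label{trap}
U(\sigma_0-B,\cdot)-\delta\le\tilde U(t_0,\cdot)\le U(\sigma_0+B,\cdot)+\delta.
\end{equation}
Apply \eqref{stab} and evaluate at $t=-t_0$, $x=0$. Since $\tilde U(0,0)=\theta$, we find that $\sigma_0-t_0$ is bounded. Letting $t_0\to-\infty$ gives $U(\cdot-B',\cdot)\le\tilde U\le U(\cdot+B',\cdot)$ for some $B'$. In particular, $\tilde X-X$ is bounded.

We now use the sliding method \cite{bn,bh}. Let $\sigma_*\ge0$ be the smallest number such that $D:=U(\cdot+\sigma_*,\cdot)-\tilde U\ge0$, and let
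$$S=\big\{(t,x):t\le0,\ \tilde U(t,x)>\theta_0,\ U(t+\sigma_*-1,x)<\theta_1\big\}.$$
By \eqref{ell}, $x-X(t)$ is bounded on $S$. Suppose that $\inf_SD>0$. For small $\eta>0$, the function $z=\tilde U-U(\cdot+\sigma_*-\eta,\cdot)$ is then negative on $S$. Where $t\le0$ and $z>0$, the two solutions lie in the same interval $Z_i$. Thus $z\le0$ for $t\le0$ by \eqref{mp}, and then for all $t$. This contradicts the choice of $\sigma_*$.

Hence $D(t_n,x_n)\to0$ along a sequence in $S$. The Harnack inequality and Proposition \ref{width} (ii) give $\eps_n:=\|D(t_n-1,\cdot)\|_\infty\to0$. By \eqref{stab}, $\theta=\tilde U(0,0)\ge U(\sigma_*-A\eps_n,0)-\eps_n$. Therefore $\sigma_*=0$, that is, $\tilde U\le U$. By symmetry, $\tilde U=U$.

\step{Step 4: the speed.} Set $s(\om,\mu)=-\partial_tU_{\om,\mu}(0,0)/\partial_xU_{\om,\mu}(0,0)$. Uniqueness and compactness show that $s$ is continuous and that $X'(t)=s(\tau_{X(t)}\om,\mu)$. Thus
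$$t=\int_0^{X(t)}\frac{dx}{s(\tau_x\om,\mu)},$$
and Birkhoff's theorem gives $X(t)/t\to c(\mu)$ almost surely. The initial condition of $u_{\om,\mu}$ satisfies the bounds \eqref{trap} with $\sigma_0=0$, so \eqref{stab} and \eqref{ell} locate its level set. Finally, $c$ is nondecreasing because $u_{\om,\mu}$ is nondecreasing in $\mu$.\hfill$\Box$

\section{Stationary fronts at the threshold}\label{sec3}

By Proposition \ref{width}, the supremum in \eqref{defM} is attained and $M$ is upper semicontinuous. By Lemma \ref{block}, $M\le\mu_c$. Hence $K$ is compact.

\begin{lem}\label{nonempty}
The set $K$ is not empty.
\end{lem}

\begin{proof}
Otherwise, no front with parameter in $[\mu_c,\mu_+]$ is stationary, and by compactness \eqref{beta} holds with one $\beta$ for all these parameters. Fix $\eps\in(0,\delta]$ with $\Lambda\eps\le\beta/4$. Take $\mu<\mu_c<\mu'$ with $\Lambda(\mu'-\mu)\le\min\{\gamma\eps/2,\beta/4\}$. For any $\om$, let $U=U_{\om,\mu'}$ and $\underline u(t,x)=U(\sigma+t/2,x)-\eps$. Then
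$$\partial_t\underline u-\F_{\om,\mu}[\underline u]=-\tfrac12\partial_tU+f_\om(x,U,\mu')-f_\om(x,U-\eps,\mu).$$
This is at most $-\beta/2+\Lambda\eps+\Lambda(\mu'-\mu)\le0$ within distance $\ell$ of the position, and at most $-\gamma\eps+\Lambda(\mu'-\mu)\le0$ elsewhere. By \eqref{lip} and Proposition \ref{width} (ii), $\underline u(0,\cdot)\le u_{\om,\mu}(0,\cdot)$ if $\sigma$ is negative enough. Every limit of $u_{\om,\mu}(t_n+\cdot,\cdot)$ with $t_n\to+\infty$ is therefore larger than $\theta$, and equals $p_1$ by \eqref{liouville}. So $\mu$ is not pinned, although $\mu<\mu_c$.
\end{proof}

The next lemma shows that the moving fronts pass close to every stationary front at $\mu_c$. We state it for super-solutions, as this will be needed in Section \ref{sec5}.

\begin{lem}\label{attract}
Let $w$ be a connection for $(\om,\mu_c)$ with $w(0)=\theta$ and $\F_{\om,\mu_c}[w]\le0$. If $\om_n\to\om$, $\mu_n>\mu_c$ and $\mu_n\to\mu_c$, then $U_n:=U_{\om_n,\mu_n}\to w$ in $C^{1,2}_{loc}(\R^2)$. In particular, $w$ is a stationary front, and there is at most one such $w$ for each $\om$.
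\end{lem}

\begin{proof}
Let $w_n=w^{\om_n,\mu_n}$. By \eqref{transplant}, there are positive numbers $\eps_n\to0$ with $\F_{\om_n,\mu_n}[w_n]<\gamma\eps_n$ on $\R$. Let $n$ be large. By Proposition \ref{width} (ii), $U_n(t,\cdot)<w_n+\eps_n$ for very negative $t$, while this inequality fails at $x=0$ for large $t$. Also, $U_n(t,x)-w_n(x)\to0$ as $|x|\to\infty$, locally uniformly in $t$. There is thus a first contact point $(t_n,x_n)$ between $U_n$ and $w_n+\eps_n$. At that point,
$$0\le\partial_tU_n-\partial_x\big(a_{\om_n}\partial_x(U_n-w_n)\big)<f_{\om_n}(x_n,w_n+\eps_n,\mu_n)-f_{\om_n}(x_n,w_n,\mu_n)+\gamma\eps_n.$$
This forces $w_n(x_n)\in(\theta_0,\theta_1)$, so $(x_n)$ is bounded.

From any subsequence we can extract another along which $t_n$ has constant sign, $x_n\to x_*$, $U_n(t_n+\cdot,\cdot)\to U_*$, and $U_n$ converges to a normalized front $U$. We have $U_*\le w$ for $t\le0$, with equality at $(0,x_*)$. By the strong maximum principle, $U_*=w$ for $t\le0$. Hence $w$ is a steady state and $U_*\equiv w$. Since $U_n$ is monotone in time, $w-U$ has constant sign on $\R^2$. It vanishes at $(0,0)$, so $U\equiv w$.
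\end{proof}

For the rest of this section, $\om\in K$ and $w$ is its normalized stationary front at $\mu_c$. We put
$$q=\partial_uf_\om(\cdot,w,\mu_c),\qquad g=\partial_\mu f_\om(\cdot,w,\mu_c).$$
Then $q\le-\gamma$ for $|x|\ge\ell$, $g\ge0$ and $g(0)>0$. The operator $\LL$ is self-adjoint on $L^2(\R)$ with domain $H^2(\R)$, and its essential spectrum lies in $(-\infty,-\gamma]$.

\begin{lem}\label{kernel}
The kernel of $\LL$ is spanned by a positive function $\varphi$.
\end{lem}

\begin{proof}
The kernel has dimension at most one, by a Wronskian argument. If the claim fails, it is trivial or spanned by a function which changes sign. In both cases there is a continuous compactly supported $\chi\ge0$ which is orthogonal to the kernel and satisfies $\chi\ge1$ on $[-\ell,\ell]$. The Fredholm alternative gives $z_0\in H^2(\R)\cap C^2(\R)$ with $\LL z_0=-\chi$. For small $\eta>0$, the bounded function $z=z_0+\eta$ satisfies
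$$\LL z=-\chi+\eta q\le-\gamma\eta\ \hbox{ on }\R,\qquad z(\pm\infty)=\eta.$$
Let $\psi=w+\eps z$. For $\mu>\mu_c$,
$$\F_{\om,\mu}[\psi]\le-\eps\gamma\eta+C\eps^2+\Lambda(\mu-\mu_c).$$
Choose first $\eps>0$ and then $\mu-\mu_c>0$ small. Then $\psi$ is a super-solution. By \eqref{lip}, it also satisfies $\psi\ge p_0^{\om,\mu}$ on $\R$, $\psi\ge p_1^{\om,\mu}$ near $-\infty$, and $\psi<\theta$ near $+\infty$. For very negative $y$ we obtain $u_{\tau_y\om,\mu}(t,x)\le\psi(x+y)$ for all $t$. Thus $\mu$ is pinned, although $\mu>\mu_c$.
\end{proof}

As $\varphi>0$, the eigenvalue $0$ is the top of the spectrum of $\LL$. It is simple and isolated. The functions $\varphi$ and $\varphi'$ decay exponentially. Therefore $\int_\R\varphi\,\LL z\,dx=0$ for every $z$ in the space $C^2_b$ of bounded functions with two bounded continuous derivatives. By the Wronskian identity, every solution $z\in C^2_b$ of $\LL z=0$ is a multiple of $\varphi$.

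\begin{lem}\label{linear}
Let $\om_n\to\om$. Let $q_n$ and $g_n$ be uniformly bounded continuous functions converging locally uniformly to $q$ and $g$, with $q_n\le-\gamma$ for $|x|\ge\ell$. There is $C$ such that, for large $n$ and all $(z,m)\in C^2_b\times\R$,
$$\|z\|_{C^2_b}+|m|\le C\big(\|(a_{\om_n}z')'+q_nz+mg_n\|_\infty+|z(0)|\big).$$
\end{lem}

\begin{proof}
By elliptic estimates, it suffices to bound $\|z\|_\infty+|m|$. If this fails then, along a subsequence, $\|z_n\|_\infty+|m_n|=1$ while the two terms on the right tend to $0$. A limit $(z,m)$ satisfies $\LL z+mg=0$ and $z(0)=0$. Integration against $\varphi$ gives $m=0$. Then $z$ is a multiple of $\varphi$, so $z=0$. Thus $m_n\to0$ and $z_n\to0$ uniformly on $[-\ell,\ell]$. The maximum principle on $\{|x|\ge\ell\}$ gives $\|z_n\|_\infty\to0$, a contradiction.
\end{proof}

\begin{lem}\label{cont}
If $\om_n\to\om\in K$, then $M(\om_n)\to\mu_c$. Any normalized stationary fronts $W_n$ for $(\om_n,M(\om_n))$ converge to $w$ in $C^2_{loc}(\R)$.
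\end{lem}

\begin{proof}
Let $w_n=w^{\om_n,\mu_c}$, and consider near the origin of $C^2_b\times\R$ the maps
$$\Phi_n(z,m)=\big(\F_{\om_n,\mu_c+m}[w_n+z],\ w_n(0)+z(0)-\theta\big)\in C_b\times\R.$$
By \eqref{transplant}, $\Phi_n(0,0)\to0$. The differentials $D\Phi_n$ are uniformly Lipschitz continuous, and
$$D\Phi_n(0,0)(z,m)=\big((a_{\om_n}z')'+q_nz+mg_n,\ z(0)\big),$$
with $q_n$ and $g_n$ as in Lemma \ref{linear} for large $n$. This operator is a compact perturbation of the isomorphism $(z,m)\mapsto((a_{\om_n}z')'+\min\{q_n,-\gamma\}z,\ m)$. By Lemma \ref{linear} it is therefore invertible, with a uniformly bounded inverse. The contraction principle yields zeros $(z_n,m_n)\to(0,0)$ of $\Phi_n$.

We check that the steady state $W=w_n+z_n$ is a normalized front when $n$ is large. Its values lie in $Z_0$ on $[\ell,+\infty)$ and in $Z_1$ on $(-\infty,-\ell]$, and $W\le\theta_0$ near $+\infty$. On $[-\ell,\ell]$ it is $C^1$-close to $w$, and $w'(0)<0$. Hence $W-\theta$ has the sign of $-x$. The inequalities $p_0\le W\le p_1$, for the parameters $(\om_n,\mu_c+m_n)$, hold on $[-\ell,\ell]$ by convergence and outside by \eqref{mp}.

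It follows that $\mu_c+m_n\le M(\om_n)\le\mu_c$. The convergence of $W_n$ follows from Proposition \ref{width} and the uniqueness of $w$.
\end{proof}

\section{The harmonic mean law: proof of Theorem \ref{th2}}\label{sec4}

The assertions on $K$, $w$ and $\varphi$ were proved in Section \ref{sec3}. Call $(\om_n,\mu_n)$ a {\it critical sequence} if $\mu_n>\mu_c$ and $(\om_n,\mu_n)\to(\om,\mu_c)$ with $\om\in K$. For such a sequence, write
$$U_n=U_{\om_n,\mu_n},\qquad v_n=\partial_tU_n>0,\qquad V_n=v_n(0,0).$$
By Lemma \ref{attract}, $U_n\to w$, and the positions $X_n$ tend to $0$ locally uniformly. The function $v_n$ solves
\begin{equation}\label{eqv}
\partial_tv=\partial_x(a_{\om_n}\partial_xv)+\partial_uf_{\om_n}(x,U_n,\mu_n)\,v.
\end{equation}
The coefficients of \eqref{eqv} are bounded and converge locally uniformly to those of $\partial_tv=\LL v$.

\step{Step 1: a slow front was already slow in the past.} We claim that, for every critical sequence, there is $C_0$ such that, for each $T\ge2$,
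\begin{equation}\label{past}
\max_{|x|\le1}v_n(-T,x)\le C_0V_n\quad\hbox{for all large }n.
\end{equation}
It is essential that $C_0$ does not depend on $T$.

Fix a continuous function $\chi\not\equiv0$ supported in $[-1,1]$, with $0\le\chi\le1$. By the spectral gap and parabolic regularity,
$$(e^{t\LL}\chi)(0)\to\varphi(0)\frac{\int\chi\varphi}{\int\varphi^2}>0\quad\hbox{as }t\to+\infty.$$
Hence $c_1:=\inf_{t\ge1}(e^{t\LL}\chi)(0)>0$. The Harnack inequality gives $c_0>0$, independent of $n$ and $T$, such that
$$v_n(1-T,\cdot)\ge c_0\,\chi\,\max_{|x|\le1}v_n(-T,x).$$
Let $z_n$ be the bounded solution of \eqref{eqv} with $z_n(1-T,\cdot)=\chi$. Then $z_n(0,0)\to(e^{(T-1)\LL}\chi)(0)\ge c_1$. By comparison, \eqref{past} holds with $C_0=2/(c_0c_1)$.

\step{Step 2: a Harnack inequality at equal times.} For $\mu>\mu_c$, the quantity
$$R(\mu)=\sup_{\om\in\Omega}\frac{\|\partial_tU_{\om,\mu}(0,\cdot)\|_\infty}{\partial_tU_{\om,\mu}(0,0)}$$
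is finite by \eqref{beta}. We claim that it stays bounded as $\mu\downarrow\mu_c$.

Shifting the front gives $\|v_n(t,\cdot)\|_\infty\le R(\mu_n)\,v_n(t,X_n(t))$ for all $t$. By \eqref{past}, every critical sequence thus satisfies, for each $T\ge2$,
\begin{equation}\label{past2}
\|v_n(-T,\cdot)\|_\infty\le C_0R(\mu_n)V_n\quad\hbox{for all large }n.
\end{equation}

Suppose that $R(\mu_n)\to+\infty$ for some $\mu_n\downarrow\mu_c$. Choose $\om_n$ such that $N_n:=\|v_n(0,\cdot)\|_\infty\ge R(\mu_n)V_n/2$. Since $N_n$ is bounded, $V_n\to0$. Along a subsequence, $\om_n\to\om$ and $U_n$ converges to a normalized front whose time derivative vanishes at $(0,0)$. This front is stationary, so $\om\in K$ and the sequence is critical.

Let $\tilde v_n=v_n/N_n$ and fix $T\ge2$. By \eqref{past2}, for large $n$ we have $\tilde v_n\le2C_0$ at the times $-T$ and $-T-1$. In particular, $\tilde v_n$ is uniformly bounded on $[-T-1,0]\times\R$. Moreover, $\tilde v_n(0,0)\le2/R(\mu_n)\to0$. Parabolic estimates and the strong maximum principle give
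$$\eta_n:=\max_{[-T,0]\times[-\ell-1,\ell+1]}\tilde v_n\to0.$$
For large $n$, the zero-order coefficient in \eqref{eqv} is at most $-\gamma$ when $-T\le t\le0$ and $|x|\ge\ell+1$. Applying \eqref{mp} to $\tilde v_n-\eta_n$, we obtain
$$1=\|\tilde v_n(0,\cdot)\|_\infty\le\eta_n+2C_0e^{-\gamma T}.$$
Letting $n\to\infty$ and then $T\to\infty$ gives a contradiction.

\step{Step 3: the shape of the time derivative.} We claim that, for every critical sequence,
\begin{equation}\label{shape}
\|v_n(0,\cdot)\|_\infty=O(V_n)\quad\hbox{and}\quad\frac{v_n(0,\cdot)}{V_n}\to\frac\varphi{\varphi(0)}\ \hbox{ locally uniformly}.
\end{equation}
The first assertion is Step 2. By \eqref{past2} and Step 2, the functions $v_n/V_n$ are relatively compact in $C_{loc}((-\infty,0]\times\R)$. Since $C_0$ is independent of $T$, every limit $v$ is bounded on $(-\infty,0]\times\R$. It satisfies $\partial_tv=\LL v$, $v\ge0$ and $v(0,0)=1$.

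Choose $C$ such that $v\le C\varphi$ for $|x|\le\ell$ and $t\le0$. By \eqref{mp}, this inequality holds for all $x$. Thus $v(t,\cdot)$ is bounded in $L^2(\R)$, and $v(0,\cdot)=e^{T\LL}v(-T,\cdot)$ for all $T>0$. By the spectral gap, the component of $v(0,\cdot)$ orthogonal to $\varphi$ vanishes. This proves \eqref{shape}.

\step{Step 4: proof of {\rm(ii)}.} Take a critical sequence, and let $W_n$ be as in Lemma \ref{cont}. Put
$$z_n=U_n(0,\cdot)-W_n,\qquad m_n=\mu_n-M(\om_n).$$
Subtracting the two equations gives
\begin{equation}\label{diff}
(a_{\om_n}z_n')'+q_nz_n+m_ng_n=v_n(0,\cdot),\qquad z_n(0)=0.
\end{equation}
Here $q_n(x)$ and $g_n(x)$ are the averages of $\partial_uf_{\om_n}$ and $\partial_\mu f_{\om_n}$ over the segment from $(W_n(x),M(\om_n))$ to $(U_n(0,x),\mu_n)$. By \eqref{ell} and Lemmas \ref{attract} and \ref{cont}, they satisfy the hypotheses of Lemma \ref{linear}. That lemma and \eqref{shape} give $\|z_n\|_{C^2_b}+m_n=O(V_n)$.

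Divide \eqref{diff} by $V_n$. Every limit $(z,m)$ of $(z_n,m_n)/V_n$ satisfies $z\in C^2_b$ and $\LL z+mg=\varphi/\varphi(0)$. Integrating against $\varphi$ determines $m$, so that
$$\frac{m_n}{V_n}\to\frac{\int\varphi^2}{\varphi(0)\int g\varphi}.$$
Since $s(\om_n,\mu_n)=V_n/|\partial_xU_n(0,0)|$ and $\partial_xU_n(0,0)\to w'(0)$, this proves (ii).

The continuity of $\rho$ follows. If $\om_n\to\om$ in $K$, choose $\mu_n\downarrow\mu_c$ such that $(\mu_n-\mu_c)/s(\om_n,\mu_n)-\rho(\om_n)\to0$, and apply (ii).

\step{Step 5: proof of {\rm(i)} and {\rm(iii)}.} Let $(\om_n,\mu_n)\to(\om,\mu)$ with $\mu_n>\mu_c$. If the sequence is critical, $(\mu_n-M(\om_n))/s(\om_n,\mu_n)$ has a positive finite limit by (ii). Otherwise $\mu>M(\om)$. Then $\mu_n-M(\om_n)$ stays away from $0$ by upper semicontinuity. So does $s(\om_n,\mu_n)$, because no limit of $U_{\om_n,\mu_n}$ is stationary. Both quantities are bounded from above, and (i) follows by compactness.

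The first assertion of (iii) follows from (i) and monotone convergence. For the second, let $\eta>0$. By (ii) and the compactness of $K$, there is an open neighborhood $O$ of $K$ such that
$$\Big|\frac1{s(\om,\mu)}-\frac{\rho(\om)}{\mu-M(\om)}\Big|\le\eta\,\frac{\rho(\om)}{\mu-M(\om)}\quad\hbox{for $\om\in O$ and $\mu$ close to $\mu_c$.}$$
On $\Omega\setminus O$, both $1/s$ and $\rho/(\mu-M)$ are bounded uniformly in $\mu$. Since $\E[\rho/(\mu-M)]\to+\infty$ and $\eta$ is arbitrary, the equivalence follows.\hfill$\Box$

\section{Quasi-periodic media: proof of Theorem \ref{th3}}\label{sec5}

\begin{lem}\label{smooth}
Let $(a,f)\in\mathcal C$. For $\om$ near $K$, the normalized stationary front $W_\om$ for $(\om,M(\om))$ is unique, and $\om\mapsto(W_\om,M(\om))\in C^2_b\times\R$ is smooth. This map is real analytic if $a$ and $f$ are.
\end{lem}

\begin{proof}
Let $\om_*\in K$, with stationary front $w$. Since $\tau_x$ is a translation, the map
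$$\Phi(\om,W,\mu)=\big(\F_{\om,\mu}[W],\ W(0)-\theta\big)\in C_b\times\R$$
is smooth, or analytic, near $(\om_*,w,\mu_c)$ in $\T^d\times C^2_b\times\R$. Its differential in $(W,\mu)$ at that point is invertible, by the proof of Lemma \ref{cont}. Its zeros nearby thus form a smooth, or analytic, graph over $\om$.

It remains to see that $(W_\om,M(\om))$ lies on this graph for any choice of $W_\om$. By Lemma \ref{cont}, $M(\om)\to\mu_c$ and $W_\om\to w$ locally as $\om\to\om_*$. The stable states $p_i^{\om,\mu}(x)=p_i^{\om+x\alpha,\mu}(0)$ are continuous in $(\om,\mu)$ for the uniform norm. By Proposition \ref{width} (ii) and elliptic estimates, $W_\om\to w$ in $C^2_b$, as required.
\end{proof}

We now prove Theorem \ref{th3} in four steps.

\step{Step 1: the bounds and the equivalents.} Near a point $\om_*\in K$, we have $\mu_c-M(\om)\le C|\om-\om_*|^2$. With Theorem \ref{th2} (i), this gives part (i).

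If $(a,f)$ is nondegenerate, then $\mu_c-M$ has a positive lower bound outside any neighborhood of $\om_*$. The Morse lemma provides coordinates $y$ near $\om_*$ in which $\mu_c-M=|y|^2/2$ and $d\om=(\Delta^{-1/2}+O(|y|))\,dy$. For fixed $r>0$, the integral $\int_{|y|<r}(\eps+|y|^2/2)^{-1}dy$ is equivalent to $\pi\sqrt{2/\eps}$ if $d=1$ and to $2\pi|\log\eps|$ if $d=2$. It is bounded if $d\ge3$. The formulas in part (ii) now follow from Theorem \ref{th2} (iii).

\step{Step 2: density.} Let $(a,f)\in\mathcal C$ and $\om_*\in K$, with stationary front $w$. We increase $f$ away from the graph of $w$, so that $w$ is the only normalized stationary front left at $\mu_c$.

The function $w$ takes each value $u$ near $\theta$ at a single point $\xi(u)$, where $\xi$ is smooth and $\xi(\theta)=0$. Let $\chi\ge0$ be smooth, with $\chi(\theta)=1$, and supported in a small neighborhood of $\theta$ in $(\theta_0,\theta_1)$. For $\eta>0$, set
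$$h(\om,u)=\chi(u)\sum_{j=1}^d\sin^2\big(\pi(\om-\om_*-\xi(u)\alpha)_j\big),\qquad\tilde f=f+\eta h.$$
Then $h\ge0$, and $h$ and $Dh$ vanish at all the points $(\om_*+x\alpha,w(x))$. For small $\eta$, the pair $(a,\tilde f)$ satisfies (A1)-(A3), with the same stable states. Its threshold is at most $\mu_c$ by comparison. It is at least $\mu_c$ by Lemma \ref{block}, because $w$ is still a stationary front. Thus $(a,\tilde f)\in\mathcal C$, with the same threshold. We mark the objects attached to $\tilde f$ with a tilde.

Let $\om\in\tilde K$, with stationary front $W$. Then $W$ is a connection and a super-solution for $f$ at $(\om,\mu_c)$. By Lemma \ref{attract} it is a solution, so $h(\om+x\alpha,W(x))\equiv0$. At $x=0$ this reads $\om=\om_*$. Hence $\tilde K=\{\om_*\}$.

Let $e\in\R^d\setminus\{0\}$. Differentiate the equations for $(W_\om,M(\om))$ and $(\tilde W_\om,\tilde M(\om))$ at $\om_*$ in the direction $e$. Since $Dh$ vanishes along $w$, the first derivatives solve the same uniquely solvable linear problem. So $\partial_eW=\partial_e\tilde W=:z$, and $z(0)=0$ by the normalization. Differentiating once more and subtracting, we find
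$$\LL\big(\partial_e^2\tilde W-\partial_e^2W\big)+\big(\partial_e^2\tilde M-\partial_e^2M\big)g+\eta Q=0,$$
where
$$Q(x)=D^2h(\om_*+x\alpha,w(x))\big[(e,z(x)),(e,z(x))\big].$$
We have $Q\ge0$, because $h$ is minimal at these points, and $Q(0)=2\pi^2|e|^2>0$. Integration against $\varphi$ gives $\partial_e^2\tilde M(\om_*)<\partial_e^2M(\om_*)\le0$. Thus $(a,\tilde f)$ is nondegenerate for all small $\eta>0$.

\step{Step 3: openness.} Let $(a_n,f_n)\to(a,f)$ in $\mathcal C$, with $(a,f)$ nondegenerate. Denote by $\mu_{c,n}$, $M_n$ and $K_n$ the objects attached to $(a_n,f_n)$. Apply the implicit function theorem to $\Phi$, with the coefficients as additional parameters. On a fixed small ball $B$ around $\om_*$, and for large $n$, we obtain solutions $(W_{n,\om},m_n(\om))$ of the perturbed equation $\Phi=0$. They are the only ones in a fixed neighborhood $\mathcal N$ of $(w,\mu_c)$, and $m_n\to M$ in $C^2(B)$. If $B$ is small, $D^2m_n$ is negative definite on $B$. The functions $W_{n,\om}$ are fronts, as in the proof of Lemma \ref{cont}. Hence $m_n\le\mu_{c,n}$ on $B$, and $\liminf\mu_{c,n}\ge\mu_c$.

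Now take any $\om_n\in K_n$, with stationary fronts $w_n$. Proposition \ref{width} holds uniformly along the sequence $(a_n,f_n)$, with the same proof. Every limit of $(\om_n,w_n,\mu_{c,n})$ therefore gives a normalized stationary front for $(a,f)$, at a parameter not smaller than $\mu_c$. This limit must be $(\om_*,w,\mu_c)$. As in Lemma \ref{smooth}, $w_n\to w$ in $C^2_b$.

For large $n$, it follows that $K_n\subset B$, that $(w_n,\mu_{c,n})\in\mathcal N$, and that $m_n=\mu_{c,n}$ on $K_n$. Since $m_n$ is strictly concave and at most $\mu_{c,n}$, the set $K_n$ is a single point. Near that point, $M_n=m_n$ by Lemma \ref{smooth} and the uniqueness in $\mathcal N$. So $(a_n,f_n)$ is nondegenerate.

\step{Step 4: analytic media.} The function $H=\mu_c-M\ge0$ is analytic on a neighborhood $O$ of its zero set $K$. By unique continuation, the interior of $K$ is closed. If it is not empty, then $K=\T^d$, and Theorem \ref{th2} (iii) gives $c(\mu)\sim\eps/\E[\rho]$.

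Otherwise we use a classical consequence of the resolution of singularities, see \cite[Chapter 7]{agv} and \cite{lin}. {\it Let $H\ge0$ be real analytic on an open set $O$ of dimension $d$, and let its zero set $K$ be compact, nonempty and without interior. There are a rational $\nu>0$ and an integer $m\in\{1,\dots,d\}$ such that, for every nonnegative $\chi\in C_c^\infty(O)$ which is positive on $K$,}
$$J(t):=\int\chi\,e^{-tH}d\om\sim C_\chi\,t^{-\nu}(\log t)^{m-1}\quad\hbox{\it as }t\to+\infty,\ \hbox{\it with }C_\chi>0.$$
We have $\int\chi\,(\eps+H)^{-1}d\om=\int_0^\infty e^{-\eps t}J(t)\,dt$. If $\nu>1$, this is bounded, and $c(\mu_c^+)>0$. If $\nu\le1$, it is equivalent to
$$C_\chi\Gamma(1-\nu)\,\eps^{\nu-1}|\log\eps|^{m-1}\ \hbox{ for }\nu<1,\qquad\frac{C_\chi}m\,|\log\eps|^m\ \hbox{ for }\nu=1.$$
We may choose $\chi$ so that $\chi/\rho$ is as close to $1$ as we wish near $K$. Hence $\E[\rho/(\eps+H)]$ has an equivalent of the same form, with a positive constant. Part (iii) follows from Theorem \ref{th2} (iii).\hfill$\Box$

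\section{Poisson defects: proof of Theorem \ref{th4}}\label{sec6}

Let $\Omega$ be the set of functions $(1-{\rm dist}(\cdot,\Pi))^+$, where $\Pi\subset\R$ is closed and possibly empty. It is compact for locally uniform convergence. The law induced by the Poisson process is ergodic under shifts and has full support.

Equation \eqref{poisson} is of type (E2), with $p_0=0$ and $p_1=1$. We take the levels given in the appendix, with $\theta>1/2$, and a small interval $I$. Comparison with the homogeneous equation shows that no $\mu>0$ is pinned \cite{fm}. For $\om=0$ and $\mu=0$, the function $(1+e^{x/\sqrt2})^{-1}$ is a stationary front. Thus $\mu_c=0$ and $0\in K$.

Let $D={\rm dist}(0,\Pi)$, so that $\PP(D>r)=e^{-2\lambda r}$. We will show that
\begin{equation}\label{MD}
-M(\om)\asymp e^{-\sqrt2D}.
\end{equation}
Then $\PP(M>-t)\asymp t^{\sqrt2\lambda}$, and the theorem follows from \eqref{three}.

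\step{Step 1: an energy identity.} Let $W$ be a normalized stationary front for $(\om,M)$, where $M=M(\om)\le0$. Then $W'<0$ on $\R$. Indeed, $W$ is strictly concave on $(-\infty,0]$ and strictly convex where $W\le\theta_0$, and Lemma \ref{slope} covers the remaining interval. Multiplying the equation by $W'$ and integrating gives
\begin{equation}\label{energy}
\frac{W'(x)^2}2=\frac{W(x)^2(1-W(x))^2}4-\int_x^{+\infty}(b_0\om+M)\,W(1-W)|W'|\,dy.
\end{equation}
Letting $x\to-\infty$, we obtain
\begin{equation}\label{Mid}
-M=6b_0\int_\R\om\,W(1-W)|W'|\,dy.
\end{equation}
In particular, $-\int_x^{+\infty}$ can be replaced by $+\int_{-\infty}^x$ in \eqref{energy}.

By \eqref{Mid}, $K=\{0\}$. By upper semicontinuity, $M$ stays away from $0$ on each compact set $\{D\le D_0\}$. It is therefore enough to prove \eqref{MD} for large $D$. In that case $\om$ is close to $0$, and $W$ exists by Lemma \ref{cont}.

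\step{Step 2: rough decay.} Let
$$Y=\frac{|W'|}{W(1-W)}=-\Big(\log\frac W{1-W}\Big)'.$$
The two forms of \eqref{energy} show that $Y$ is uniformly bounded from above. They also give
$$\frac{W'^2}2\ge-\int_0^Wu(1-u)\Big(u-\frac12+b_0\Big)du\quad\hbox{and}\quad\frac{W'^2}2\ge\int_W^1u(1-u)\Big(u-\frac12+M\Big)du.$$
For $x\ge0$ we have $W\le\theta$, and the first bound is at least a constant times $W^2$, by \eqref{cubic} below. For $x\le0$ we have $W\ge\theta$, and the second is at least a constant times $(1-W)^2$. Hence $\kappa_0\le Y\le C$ on $\R$, with uniform positive constants. Since $\om=0$ on $[1-D,D-1]$, identity \eqref{Mid} yields
\begin{equation}\label{upper}
|M|\le C\big(W(D-1)^2+(1-W(1-D))^2\big)\le Ce^{-2\kappa_0D}.
\end{equation}

\step{Step 3: sharp decay.} For $0\le x\le D-1$, identity \eqref{energy} gives
$$\Big|Y(x)^2-\frac12\Big|\le C|M|+C\,\frac{W(D-1)^2}{W(x)^2}\le Ce^{-2\kappa_0(D-1-x)}.$$
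Therefore $\int_0^{D-1}Y\,dx=D/\sqrt2+O(1)$, that is, $W(D-1)\asymp e^{-D/\sqrt2}$. The other form of \eqref{energy} gives in the same way $1-W(1-D)\asymp e^{-D/\sqrt2}$. The upper bound in \eqref{MD} now follows from the first inequality in \eqref{upper}.

Since $\kappa_0\le Y\le C$, we also have $W(1-W)|W'|\asymp e^{-\sqrt2D}$ for $D-1\le|x|\le D$. One of the points $\pm D$ belongs to $\Pi$, so $\om\ge1/2$ on an interval of length $1/2$ in that region. The lower bound in \eqref{MD} follows from \eqref{Mid}.\hfill$\Box$

\section{Appendix}

We verify (A1)-(A4) for the three models. In (E1) and (E2) the stable states are $0$ and $1$. The pinned values and their supremum $\mu_c$ can therefore be defined before $I$ is chosen. We then take $\theta_0$ close to $0$, $\theta_1$ close to $1$, and $I$ a small neighborhood of $\mu_c$. Conditions (A1) and (A3) are immediate. It remains to locate $\mu_c$ and to check (A2) at $\mu=\mu_c$.

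\step{Model {\rm(E1)}.} In the variable $y=\int_0^xa_\om^{-1}$, the equation reads $a_\om u_t=u_{yy}+a_\om f_\om$. If $\mu$ is close to $1/2$, then $af$ is bounded from below on $[0,1]$ by a smooth homogeneous bistable reaction with positive integral. Let $\psi$ be its decreasing travelling wave, with speed $c_0>0$ \cite{fm}. For small $\eps>0$, the translates of
$$\Big(\psi\Big(y-\frac{c_0\,t}{2\max a}\Big)-\eps\Big)^+$$
are sub-solutions, so $\mu$ is not pinned. If $\mu$ is close to $-1/2$, then $af$ is bounded from above by a bistable reaction with negative integral. Its wave $\psi$ gives the stationary super-solution $\min\{\psi(y)+\eps,1\}$, so $\mu$ is pinned.

Hence $|\mu_c|<1/2$. At $\mu=\mu_c$, the function $\max_\Omega af$ is negative on $(0,1/2-\mu_c)$, and $f>0$ on $(1/2-\mu_c,1)$. Condition (A2) holds with $\theta$ slightly larger than $1/2-\mu_c$.

\step{Model {\rm(E2)}.} Let $b_-=\min b-\mu_c$ and $b_+=\max b-\mu_c$. Comparison with homogeneous equations gives $b_-\le1/2\le b_+$, so that $b_->5/16$. Take $\theta=b_-+3/16\in(b_+,1)$. We have
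\begin{equation}\label{cubic}
-\int_0^uv(1-v)(v-b_-)\,dv=\frac{u^2}{12}P(u),\qquad P(u)=3u^2-4(1+b_-)u+6b_-.
\end{equation}
The polynomial $P$ is decreasing on $[0,\theta]$, and $P(\theta)=(b_--\frac5{16})(\frac{33}{16}-b_-)>0$. Thus (A2) holds when $\theta_0$ is small.

\step{Model {\rm(E3)}.} Here $[-2,2]$ plays the role of $[0,1]$. Take $\theta_0=-0.85$, $\theta=0.18$ and $\theta_1=0.6$. Then $1-3u^2<0$ outside $(\theta_0,\theta_1)$, and
$$\theta_0-\theta_0^3<-0.23,\qquad u-u^3>0.174\ \hbox{ on }[\theta,\theta_1],\qquad\int_{\theta_0}^\theta(u-u^3+0.17)\,du<-0.03.$$
The last integrand changes sign once on $[\theta_0,\theta]$, from negative to positive. Hence (A1)-(A3) hold as long as $|b+\mu|\le0.17$. This is the case on an interval $I$ whose interior contains $[-\max b,-\min b]$. By comparison with homogeneous equations, $\mu_c$ belongs to the latter interval, and (A4) follows.

\end{document}
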